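\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{parg}[thm]{}

\newcommand{\ph}{\varphi}
\newcommand{\la}{\longrightarrow}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\codim}{\operatorname{codim}}

\title[Fano manifolds with Lefschetz defect two]{A short proof of the structure theorem for Fano manifolds with Lefschetz defect two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
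\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$ and Picard number $\rho_X$, and let $\N(X)$ be its space of real one-cycles up to numerical equivalence. The curves lying in a prime divisor $D\subset X$ span a subspace $\N(D,X)\subseteq\N(X)$. We write $c(D)$ for its codimension, and $c_X$ for the largest value of $c(D)$. The number $c_X$, now called the Lefschetz defect and often denoted by $\delta_X$, was introduced by Casagrande, who proved the following.

\begin{thm}[\cite{Cas12}]
A Fano manifold $X$ has $c_X\leq 8$. If $c_X\geq 4$, it is a product with a Del Pezzo surface as a factor. If $c_X=3$, it has a flat fibration in Del Pezzo surfaces over a Fano manifold of Picard number $\rho_X-4$.
\end{thm}

The case $c_X=3$ was later described completely in \cite{CRS}. Our purpose is to give a short proof of Casagrande's theorem on the case $c_X=2$. We prove it in the more precise of its two versions.

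\begin{thm}[\cite{Cas14}, Th.~1.2 and Th.~5.22]\label{main}
A Fano manifold $X$ with $c_X=2$ has at least one of the following two properties.
\begin{enumerate}[$(i)$]
\item There are maps of smooth projective varieties
$$X\stackrel{\phi}{\dashrightarrow}X'\stackrel{\alpha}{\la}V\stackrel{\ph}{\la}Y,$$
with $\phi$ a sequence of flips, $\alpha$ the blow-up of a smooth irreducible subvariety $A$ of codimension $2$, and $\ph$ a smooth $\pr^1$-fibration, such that $f:=\ph\circ\alpha$ is a conic bundle. One has $\rho_X-\rho_Y=2$, and $\phi^{-1}$ is an isomorphism near $f^{-1}(\ph(A))$.
\item There is a fibration in Del Pezzo surfaces $\psi\colon X\to Y$, equidimensional and quasi-elementary, with $\rho_X-\rho_Y=3$. Its base is factorial and canonical, and $\codim\Sing(Y)\geq 3$.
\end{enumerate}
\end{thm}

Casagrande has recently shown that a diagram as in $(i)$ always exists if $\ph$ is allowed to have singular fibers \cite[Th.~1.3]{Cas26}. That refinement, which we do not reprove, builds on the results of \cite{Cas14}. To our knowledge, the original proof of Th.~\ref{main} is the only one so far. It relies on the analysis, made in \cite{Cas09,Cas12}, of a Minimal Model Program (MMP) for $-D$, where $c(D)=2$. Each step of this program modifies a neighbourhood of $D$, so that $\N(D,X)$ has to be followed through the flips. The program can end in two ways, and each needs its own long argument: a study of configurations of four or five exceptional $\pr^1$-bundles in one case \cite[\S 4]{Cas14}, and of the loci of the flips in the other \cite[\S 5]{Cas14}.

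Two changes make the proof shorter. The first is to run the MMP for a divisor which is \emph{nef on $D$}. All flips then take place away from $D$, and there is nothing to follow. The second is to \emph{write down the divisor $H$ which defines $\psi$}, instead of finding the extremal rays of $\psi$ one at a time. The same formula serves in both cases. We allow flips in order to make $H$ nef, and check only at the end that $X$ has not changed.

Several ingredients come from the earlier work. The lemmas of section \ref{prel} are versions of lemmas in \cite{Cas09,Cas12,CD}, and Lemma \ref{base} is a special case of one in \cite{Cas14}; we include their proofs. From \cite{Cas12,Cas14} we also take the idea of applying the basic construction twice, so as to obtain a ruled divisor $E_0$ met by two disjoint ones, and the fibrations that we obtain factor in the same way as those of \cite{Cas14}. No result on the invariant $c_X$ is assumed.

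The paper is arranged as follows. Section \ref{prel} describes the elementary contractions that we shall meet. In section \ref{MMP} we show that, if $(i)$ fails, every $D$ with $c(D)=2$ is met by two disjoint divisors covered by curves of anticanonical degree one. In section \ref{delpezzo} we define $H$ and prove $(ii)$.

\subsection*{Notations and standard facts}
Our terminology is that of \cite{KM}. If $n=2$ and $c_X=2$, then $\rho_X=3$ and $(ii)$ holds with $Y$ a point. So from now on $X$ is a Fano manifold of dimension $n\geq 3$.

A \emph{contraction} $\ph$ is a morphism with connected fibers onto a normal projective variety, and $\NE(\ph)$ is the cone spanned by the contracted curves. A contraction of fiber type is \emph{quasi-elementary} if $\ker\ph_*$ is spanned by curves in a general fiber.

A \emph{model} of $X$ is a normal, $\Q$-factorial projective variety $V$, with a birational map $X\dashrightarrow V$ whose inverse contracts no divisor. It is \emph{small} if the map is an isomorphism in codimension one. We denote by $B_V\subset V$ the complement of the largest open subset on which $V\dashrightarrow X$ is an open immersion. It has codimension at least $2$ and contains $\Sing(V)$. We use the same letter for a divisor and its transforms, and we regard subvarieties of $V$ disjoint from $B_V$ also as subvarieties of $X$.

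The variety $X$ and its models are Mori dream spaces, by \cite[Cor.~1.3.2]{BCHM} and \cite[Def.~1.10 and Prop.~1.11]{HK}. We use the following consequences, for any model $V$.
\begin{enumerate}[$\bullet$]
\item The cone of curves is rational polyhedral, and nef $\Q$-divisors are semiample. For a contraction $\ph$, the space $\ker\ph_*$ is spanned by $\NE(\ph)$, and a $\Q$-divisor vanishing on it is a pull-back.
\item Every $\Q$-divisor has an MMP which terminates.
\item A sequence of flips and divisorial contractions $V\dashrightarrow V_1$ factors as a small modification $V\dashrightarrow V'$, with $V'$ a model, followed by a morphism.
\item $X$ has finitely many small models, and their nef cones have disjoint interiors in $\Nu(X)$. Each is reached from $X$ by flips, namely by an MMP for the transform of one of its ample divisors.
\end{enumerate}

For a prime divisor $P\subset V$ we set
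$$W(P):=\N(P,V)^{\perp}=\{L\in\Nu(V)\mid L_{|P}\equiv 0\}.$$
This is a rational subspace, of dimension $c(P)$ when $V=X$. An effective divisor not containing $P$ has class in $W(P)$ if and only if it is disjoint from $P$.

\section{Preliminaries on contractions with one-dimensional fibers}\label{prel}

This section extends to models of $X$ the following theorem of Ando and Wi\'sniewski.

\begin{thm}[see \cite{AW}, Th.~4.1]\label{AW}
Let $\ph\colon V\to Z$ be a projective morphism with connected fibers from a smooth quasi-projective variety onto a normal variety. Assume that $-K_V$ is $\ph$-ample and that all fibers have dimension at most one. Then $Z$ is smooth, and $\ph$ is either a conic bundle or the blow-up of a smooth subvariety of pure codimension $2$.
\end{thm}

The ampleness of $-K_X$ is used through the next inequality; compare \cite[Lemma 3.8]{Cas09}.

\begin{lemma}\label{degree}
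A model $V$ of $X$ has canonical singularities. Every irreducible curve $C\subset V$ not contained in $B_V$ has $-K_V\cdot C\geq 1$, and the inequality is strict if $C$ meets $B_V$.
\end{lemma}
\begin{proof}
Let $p\colon\Gamma\to X$ and $q\colon\Gamma\to V$ be the projections from the normalized graph. Write $p^*K_X=q^*K_V+F$, with $F$ exceptional for $q$. Since $-K_X$ is ample, $-F$ is $q$-ample. By the negativity lemma \cite[Lemma 3.39]{KM}, $F$ is effective and its support is a union of fibers of $q$. In particular $V$ is canonical.

Outside $q(\Supp F)$ the morphism $q$ is finite, hence an isomorphism. There $V\dashrightarrow X$ is a birational morphism to a smooth variety with no exceptional divisor, so it is an open immersion. Thus $\Supp F=q^{-1}(B_V)$. If $C'\subset\Gamma$ is the transform of $C$, the statement follows from
$-K_V\cdot C=-K_X\cdot p(C')+F\cdot C'$.
\end{proof}

In particular $V$ has rational singularities and is Cohen--Macaulay \cite[Th.~5.22]{KM}.

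Let $P\subset V$ be a prime divisor. We call an extremal ray $R$ of $V$ \emph{transversal to $P$} if $P\cdot R>0$ and no curve of $P$ has class in $R$. The birational case of the next lemma follows \cite[Lemma 3.9]{Cas09}; for the other case compare \cite{CD}, \cite[\S 2]{Cas14} and \cite[Th.~II.2.8]{Kol}.

\begin{lemma}\label{transversal}
Let $V$ be a model of $X$, and $P\subset V$ a prime divisor containing every irreducible component of $B_V$ that it meets. Let $\ph\colon V\to Z$ be the contraction of a ray transversal to $P$. Then no curve contracted by $\ph$ lies in $B_V$, and one of the following holds:
\begin{enumerate}[$(a)$]
\item $\ph$ is the blow-up of a smooth irreducible subvariety of codimension $2$ in the smooth locus of $Z$, and $\Exc(\ph)\cap B_V=\emptyset$;
\item $V$ and $Z$ are smooth, and $\ph$ is a conic bundle whose singular fibers are disjoint from $B_V$.
\end{enumerate}
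\end{lemma}
\begin{proof}
Every contracted curve meets $P$ without lying in it. Hence it does not lie in $B_V$, and the fibers of $\ph$ have dimension at most one. By Lemma \ref{degree}, $-K_V$ is $\ph$-ample.

Assume that $\ph$ is birational, and let $C$ be an irreducible contracted curve. We recall from \cite[(2.3.2)]{Mori} and \cite[Lemma 1.1]{Ishii} why $-K_V\cdot C\leq 1$. We have $R^1\ph_*\ol_V=R^1\ph_*\omega_V=0$ by Kawamata--Viehweg vanishing, and $R^2\ph_*$ vanishes on all coherent sheaves. So the quotients $\ol_C$ and $\mathcal{M}:=(\omega_V\otimes\ol_C)/\text{torsion}$ have no $H^1$. Thus $C\cong\pr^1$, and $\mathcal{M}$ is a line bundle of degree at least $-1$. Since $\mathcal{M}^{\otimes m}$ injects into $\ol_C(mK_V)$ when $mK_V$ is Cartier, we get $-K_V\cdot C\leq 1$. Lemma \ref{degree} now gives $C\cap B_V=\emptyset$, and Th.~\ref{AW}, applied over $Z\smallsetminus\ph(B_V)$, gives $(a)$.

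Assume that $\ph$ is of fiber type. A general fiber $\ell$ misses $B_V$, so $\ell\cong\pr^1$ and $-K_V\cdot\ell=2$. Let $z\in\ph(B_V)$, and let $C_1,\dotsc,C_r$ be the components of $\ph^{-1}(z)$. At a general point $x_i\in C_i$, choose a germ $S_i$ of smooth analytic hypersurface transverse to $C_i$. It is finite over a neighbourhood of $z$, of some degree $m_i\geq 1$. In a small neighbourhood which retracts onto $\ph^{-1}(z)$, a nearby general fiber $\ell$ is homologous to a combination of the $C_i$. Intersecting with $S_i$ shows that the coefficients are the $m_i$. Hence
$$2=\sum_i m_i\,(-K_V\cdot C_i).$$
As some $C_i$ meets $B_V$, Lemma \ref{degree} forces $r=m_1=1$. Then $S_1$ maps isomorphically to a neighbourhood of $z$, so $Z$ is smooth at $z$ and $\ph$ is smooth at $x_1$. Since $V$ is Cohen--Macaulay, $\ph$ is flat over a neighbourhood of $z$, and the fiber over $z$ has no embedded points. This fiber is therefore an integral curve of arithmetic genus $0$, that is, $\pr^1$. So $\ph$ and $V$ are smooth along it. As $\Sing(V)\subseteq B_V$, the variety $V$ is smooth, and Th.~\ref{AW} gives $(b)$.
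\end{proof}

\begin{parg}[Ruled divisors]\label{ruled}
Let $\ph$ be as in Lemma \ref{transversal}, and assume that it is not a smooth $\pr^1$-fibration. We attach to it a prime divisor $E\subset V\smallsetminus B_V$, called a \emph{ruled divisor}. In case $(a)$, $E$ is the exceptional divisor. In case $(b)$, it is an irreducible component of the inverse image of the discriminant divisor; then $E$ has degree zero on $\NE(\ph)$, so it contains every fiber that it meets.

In both cases $E$ is a union of fibers of $\ph$. We call their irreducible components the \emph{lines} of $E$, and denote them by $e$. They have anticanonical degree one, so they are numerically equivalent, in $V$ and hence in $X$. We have $E\cdot e=-1$ in case $(a)$, and $E\cdot e=0$ in case $(b)$. Every other prime divisor has non-negative degree on $e$.
\end{parg}

\begin{lemma}[compare \cite{Cas12}, Rem.~3.1.3]\label{slide}
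Let $E\subset X$ be a ruled divisor, and $D\subset X$ a prime divisor with $D\cdot e>0$. If $C\subset E$ is an irreducible curve which is not a line, then $C\equiv\lambda e+\mu C'$ for some irreducible curve $C'\subset D\cap E$, with $\lambda\in\Q$ and $\mu>0$. In particular
$$W(D)\cap e^{\perp}\subseteq W(E).$$
\end{lemma}
\begin{proof}
Since $D$ meets every line, there is a curve $C'\subset D\cap E$ with $\ph(C')=\ph(C)$. For a suitable $\mu>0$, the class of $C-\mu C'$ in $V$ lies in $\ker\ph_*=\R[e]$. The resulting relation holds in $X$ too, because $X$ and $V$ are isomorphic near $E$.
\end{proof}

The last lemma of this section is the source of the conic bundle in Th.~\ref{main}; compare \cite[Lemma 2.8]{Cas12}.

\begin{lemma}\label{conic}
Let $\ph\colon V\to Z$ be as in Lemma \ref{transversal}$(b)$, and let $\alpha\colon X'\to V$ be the blow-up of a smooth, possibly disconnected, subvariety $A$ of pure codimension $2$. Assume that $X'$ is a small model of $X$ and that $\Exc(\alpha)\cap B_{X'}=\emptyset$.

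Then $\ph$ is injective on $A$, the morphism $f:=\ph\circ\alpha$ is a conic bundle, and $f^{-1}(\ph(A))\cap B_{X'}=\emptyset$. In particular, if $A$ is irreducible and $\ph$ is smooth, then Th.~\ref{main}$(i)$ holds.
\end{lemma}
\begin{proof}
We have $A\subseteq B_V$, so a fiber $\ell$ of $\ph$ which meets $A$ is a smooth conic, not contained in $B_V$. By Lemma \ref{degree} its transform $\ell'\subset X'$ satisfies
$$1\leq -K_{X'}\cdot\ell'=2-\Exc(\alpha)\cdot\ell'\leq 1.$$
Equality holds throughout, so $\ell$ meets $A$ in a single point, and $\ell'\cap B_{X'}=\emptyset$. The corresponding fiber of $f$ is the union of $\ell'$ and of one fiber of $\alpha$. Hence $-K_{X'}$ is $f$-ample, and $f$ is a conic bundle by Th.~\ref{AW}.
\end{proof}

\section{MMPs away from a prime divisor}\label{MMP}

Here we explain how to find rays transversal to a prime divisor without modifying a neighbourhood of that divisor.

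\begin{lemma}\label{run}
Let $V$ be a model of $X$, $P\subset V$ a prime divisor, and $L$ a $\Q$-divisor with $L_{|P}$ nef. There is a sequence $V\dashrightarrow V_1$ of steps of an MMP for $L$, which is an isomorphism near $P$, such that on $V_1$ either $L$ is nef, or $L\cdot R<0$ for some ray $R$ transversal to $P$.
\end{lemma}
\begin{proof}
If $L\cdot R<0$, no curve of $P$ has class in $R$. So either $R$ is transversal to $P$ and we stop, or $P\cdot R=0$ and the locus of $R$ is disjoint from $P$. In the second case we contract or flip $R$. This does not affect a neighbourhood of $P$, so $L_{|P}$ stays nef and we can continue.
\end{proof}

\begin{lemma}\label{ray}
Let $V$ be a model of $X$, and $P\subset V$ a prime divisor with $W(P)\neq 0$. There are a small modification $V\dashrightarrow V'$, which is an isomorphism near $P$, and an extremal ray $R$ of $V'$, such that $P\cdot R>0$ and $R\not\subset\N(P,V')$. In particular $R$ is transversal to $P$.
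\end{lemma}
\begin{proof}
Take a non-zero rational class $L\in W(P)$. Up to changing its sign, $L$ is not pseudoeffective, so it cannot become nef along its MMP. Lemma \ref{run} gives $V\dashrightarrow V_1$ and a ray $R_1$ of $V_1$, with contraction $\ph_1$, such that $L\cdot R_1<0<P\cdot R_1$.

Factor $V\dashrightarrow V_1$ as a small modification $V\dashrightarrow V'$ followed by a morphism $\tau\colon V'\to V_1$. Since $V_1$ is $\Q$-factorial, $\Exc(\tau)$ is a union of divisors \cite[Cor.~2.63]{KM}. These are the divisors contracted by $V\dashrightarrow V_1$, so their images miss $P$. Hence $\tau$ is an isomorphism over a neighbourhood of $P$, and $V\dashrightarrow V'$ is an isomorphism near $P$.

On $V'$, the divisor $P=\tau^*P$ is positive on some curve contracted by $\ph_1\circ\tau$, hence on some extremal ray $R$ of $\NE(\ph_1\circ\tau)$. Then $\tau_*R=R_1$. So $\tau^*L$ is negative on $R$, while it vanishes on $\N(P,V')$.
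\end{proof}

Two applications of this lemma give our basic construction, which takes the place of \cite[Lemmas 2.7 and 2.8]{Cas12}.

\begin{proposition}\label{pair}
Assume that $c_X=2$ and that Th.~\ref{main}$(i)$ fails. Let $D\subset X$ be a prime divisor with $c(D)=2$. Then there is a diagram
$$X\dashrightarrow X'\stackrel{\alpha}{\la}V\stackrel{\ph}{\la}Z,$$
where $X'$ is a small model, $\alpha$ is as in Lemma \ref{transversal}$(a)$, and $\ph$ is as in Lemma \ref{transversal}$(a)$ or $(b)$. The contractions $\alpha$ and $\ph$ have ruled divisors $E_1$ and $E_2$ such that:
\begin{enumerate}[$(1)$]
\item $E_1\cap E_2=\emptyset$, $D\cdot e_1>0$, $D\cdot e_2>0$, and $X\dashrightarrow X'$ is an isomorphism near $D\cup E_1\cup E_2$;
\item $W(D)$ has a basis $L_1,L_2$ with $L_i\cdot e_j=\delta_{ij}$;
\item $E_2,L_2$ is a basis of $W(E_1)$, and $E_1,L_1$ is a basis of $W(E_2)$.
\end{enumerate}
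\end{proposition}
\begin{proof}
Lemma \ref{ray} gives a small model $X'$ with $D\cap B_{X'}=\emptyset$, and a ray transversal to $D$ and not contained in $\N(D,X')$. Let $\alpha\colon X'\to V$ be its contraction. If $\alpha$ were of fiber type, $D$ would dominate $V$ and we would have $c(D)\leq 1$. So by Lemma \ref{transversal}, $\alpha$ is a blow-up, with exceptional divisor $E_1$ disjoint from $B_{X'}$. Its center $A_1$ lies in $P:=\alpha(D)$, because $D\cdot e_1>0$, and the rest of $B_V$ is disjoint from $P$.

The space $\alpha^*W(P)=W(D)\cap e_1^{\perp}$ has dimension one, so Lemma \ref{ray} applies to $P\subset V$. We replace $V$ by the resulting small modification, and $X'$ by the blow-up of the new $V$ along $A_1$. Nothing changes near $D\cup E_1$. Now $V$ has a ray transversal to $P$, on which $W(P)$ does not vanish. Its contraction $\ph\colon V\to Z$ is described by Lemma \ref{transversal}, and by Lemma \ref{conic} it is not a smooth $\pr^1$-fibration. So it has a ruled divisor $E_2$, which misses $B_V$ and in particular $A_1$. This proves (1). The linear forms $e_1,e_2$ on $W(D)$ are independent by construction, which proves (2).

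The space $W(E_1)$ contains $E_2$ by (1), and $L_2$ by Lemma \ref{slide}. These two classes are independent, because $L_2\in W(D)$ and $E_2\notin W(D)$. Since $c_X=2$, they form a basis. The same argument applies to $W(E_2)$.
\end{proof}

\section{Constructing the Del Pezzo fibration}\label{delpezzo}

We can now prove the theorem. In steps \ref{positive} and \ref{divisor} we find three ruled divisors, and a divisor $H$ which vanishes on their lines. In steps \ref{nef} and \ref{fibers} we show that $H$ defines a fibration in surfaces on a small model of $X$, and in step \ref{noflips} that this model is $X$ itself.

\begin{proof}[Proof of Th.~\ref{main}]
Assume that $(i)$ fails, and choose a prime divisor $D$ with $c(D)=2$. Apply Prop.~\ref{pair} to $D$, and call $E_0,E_0'$ the first and the second ruled divisor. Thus $E_0$ is a $\pr^1$-bundle over a smooth variety $A_0$, with $E_0\cdot e_0=-1$, $D\cdot e_0>0$ and $c(E_0)=2$. Moreover there is $L_0\in W(D)$ such that $L_0\cdot e_0=1$ and $E_0,L_0$ is a basis of $W(E_0')$.

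Next apply Prop.~\ref{pair} to $E_0$. From now on $X'$, $V$, $Z$, $\alpha$, $\ph$, $E_1$, $E_2$ and $L_1,L_2\in W(E_0)$ refer to this second application. We set $\pi:=\ph\circ\alpha\colon X'\to Z$ and $P:=\pi(E_0)$. There are two possibilities.
\begin{enumerate}[$\bullet$]
\item In the \emph{birational case}, $Z$ is a model of $X$, and $\pi$ is the blow-up of two disjoint smooth subvarieties $A_1,A_2$ contained in the divisor $P$. The rest of $B_Z$ is disjoint from $P$.
\item In the \emph{conic case}, $\pi$ is a conic bundle by Lemma \ref{conic}, and $P=Z$.
\end{enumerate}

\begin{step}\label{positive}
We have $E_1\cdot e_0>0$ and $E_2\cdot e_0>0$.
\end{step}

The class of $E_0'$ is a non-zero element of $W(E_0)$, so by Prop.~\ref{pair}(2) we have $E_0'\cdot e_i\neq 0$ for some $i\in\{1,2\}$. As $E_i$ meets $E_0$, it is different from $E_0'$, and $E_0'\cdot e_i>0$. By Lemma \ref{slide}, $W(E_i)$ contains a non-zero element $aE_0+bL_0$ of $W(E_0')$.

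Suppose that $E_i\cdot e_0=0$. Then $E_0\cap E_i$ is a non-empty union of lines of $E_0$, so $0=(aE_0+bL_0)\cdot e_0=b-a$. Hence $E_0+L_0\in W(E_i)$. Since $L_0\in W(D)$, the divisor $E_0$ is numerically trivial on $D\cap E_i$.

Now $D$ meets every line of $E_0$, so $D\neq E_i$ and some irreducible component $S$ of $D\cap E_i$ meets $E_0$. Being numerically trivial on $S$, the divisor $E_0$ must contain $S$. As $\dim S=n-2$, it is a component of $E_0\cap E_i$, and so contains a line $e_0$. This line lies in $D$, which contradicts $L_0\cdot e_0=1$.

Thus $E_i$ meets every line of $E_0$. Then $E_{3-i}$ contains none of these lines. Since it meets $E_0$, we get $E_{3-i}\cdot e_0>0$ as well.

\begin{step}\label{divisor}
Definition of the divisor $H$.
\end{step}

Let $M$ be an ample $\Q$-divisor on $X$, and set
\begin{equation}\label{H}
H:=M-a_1L_1-a_2L_2-tE_2,
\end{equation}
where
$$t:=\frac{M\cdot e_0}{E_2\cdot e_0}>0\qquad\text{and}\qquad a_i:=(M-tE_2)\cdot e_i>0\quad(i=1,2).$$
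Since $L_i\cdot e_0=0$, we have $H\cdot e_0=H\cdot e_1=H\cdot e_2=0$. We claim that, for $i=0,1,2$,
\begin{equation}\label{pos}
H\cdot C>0\ \text{ for every irreducible curve $C\subset E_i$ which is not a line of $E_i$.}
\end{equation}
Indeed $H$ is numerically equivalent to $M$ on $E_0\cap E_1$, so Lemma \ref{slide} gives \eqref{pos} for $E_0$ and $E_1$. The lines of $E_0$ meet $E_1$, so none of them lies in $E_2$. Thus $H$ is positive on all curves in $E_0\cap E_2$, and Lemma \ref{slide} gives \eqref{pos} for $E_2$.

Let $U\subseteq\N(X)$ be the span of $e_0,e_1,e_2$. The intersection matrix of $L_1,L_2,E_2$ with $e_1,e_2,e_0$ is triangular and invertible. So $\dim U=3$, and $M\mapsto H$ is a linear projection of $\Nu(X)$ onto $U^{\perp}$. The small models of $X$ have finitely many extremal rays altogether, which we view in $\N(X)=\Nu(X)^*$. We choose $M$ general, so that \emph{$H$ vanishes on such a ray only if the ray lies in $U$}.

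\begin{step}\label{nef}
We may assume that $H$ is nef on $X'$.
\end{step}

On $X'$ we have $H=\pi^*H_Z$, and $H_Z$ is nef on $P$ by \eqref{pos}. This settles the conic case, where $P=Z$.

In the birational case, we apply Lemma \ref{run} to $H_Z$ and $P\subset Z$. By Prop.~\ref{pair}(2) we have $W(P)=0$, so every prime divisor of $Z$ meets $P$, and only flips occur. We replace $Z$ by the resulting model, $V$ by its blow-up along $A_2$, and $X'$ by its blow-up along $A_1\cup A_2$. Nothing changes near $E_0\cup E_1\cup E_2$. It remains to exclude a ray $R$ of $Z$, transversal to $P$, with $H_Z\cdot R<0$.

Let $\theta$ be the contraction of such a ray; it is described by Lemma \ref{transversal}. Choose a contracted curve $C$ disjoint from $B_Z$. Seen in $X$, it is disjoint from $E_1\cup E_2$. Set $Q:=\Exc(\theta)$ if $\theta$ is birational, and $Q:=\theta^{-1}(\theta(A_2))$ otherwise. Then $Q$ is a non-zero effective divisor with $Q\cdot C\leq 0$. It is disjoint from $A_1$, by Lemma \ref{transversal}$(a)$ or Lemma \ref{conic} respectively. So $\pi^*Q\in W(E_1)\cap e_2^{\perp}$, and Prop.~\ref{pair}(3) gives
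$$\pi^*Q\equiv\lambda(E_2+L_2),\qquad\lambda\neq 0.$$
The support of $\pi^*Q$ does not contain $E_0$, which meets $E_1$. So $(\pi^*Q)_{|E_0}$ is effective and numerically equivalent to $\lambda E_{2|E_0}$, whence $\lambda>0$. Therefore $L_2\cdot C=(Q\cdot C)/\lambda\leq 0$. Exchanging the two indices, we also get $L_1\cdot C\leq 0$. Now \eqref{H} yields $H\cdot C\geq M\cdot C>0$, a contradiction.

\begin{step}\label{fibers}
The contraction $\psi\colon X'\to Y$ defined by $H$ is equidimensional and quasi-elementary, with $\dim Y=n-2$ and $\rho_X-\rho_Y=3$.
\end{step}

By the choice of $M$ we have $\ker\psi_*=U$. So $\rho_X-\rho_Y=3$, and $\psi=g\circ\pi$ for an elementary contraction $g\colon Z\to Y$. By \eqref{pos}, the fibers of $\psi_{|E_i}$ have dimension one for $i=0,1,2$. Hence $\dim\psi(E_i)=n-2$, and the fibers of $g_{|P}$ have dimension at most one.

In the conic case $P=Z$, so $\dim Y=n-2$ and the fibers of $\psi$ have dimension $2$.

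In the birational case, step \ref{positive} gives
$$P\cdot\pi_*e_0=\bigl(E_0+(E_0\cdot e_1)E_1+(E_0\cdot e_2)E_2\bigr)\cdot e_0\geq 1,$$
so $P$ is $g$-ample. Since $\dim g(P)=n-2$, the contraction $g$ is not birational, for otherwise $P$ would be its exceptional divisor, which is negative on $\NE(g)$. Thus $Y=g(P)$. Every component of a fiber of $g$ meets $P$, in dimension at most one, and so has dimension $2$. The same holds for $\psi$, because $\pi$ is an isomorphism outside $E_1\cup E_2$, and the fibers of $\psi_{|E_1\cup E_2}$ are curves.

In both cases each $E_i$ dominates $Y$. So every fiber contains lines $e_0,e_1,e_2$, and $\psi$ is quasi-elementary.

\begin{step}\label{noflips}
We have $X'=X$.
\end{step}

We first show that $L_1$ and $L_2$ are, numerically, combinations of divisors disjoint from $B_{X'}$.

The contraction $g\circ\ph\colon V\to Y$ has two extremal rays, $\R_{\geq 0}[e_2]$ and another one, $R$. Since $E_2\cdot e_2\leq 0$ and $E_2\cdot\alpha_*e_0>0$, we have $E_2\cdot R>0$. By \eqref{pos}, no curve of $E_2$ has class in $R$. Thus $R$ is transversal to $E_2$, which is disjoint from $B_V$, and Lemma \ref{transversal} applies. As $(i)$ fails, the contraction of $R$ is not a smooth $\pr^1$-fibration, by Lemma \ref{conic}. So it has a ruled divisor $F\subset V\smallsetminus B_V$, which in $X'$ is disjoint from $E_1\cup B_{X'}$. The effective divisors $F$ and $E_2$ are not numerically proportional, because $F\cdot R\leq 0<E_2\cdot R$. Hence they span $W(E_1)$, which contains $L_2$.

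In the birational case, the same argument with the two indices exchanged applies to $L_1$. In the conic case, write $\pi^{-1}(\pi(E_1))=E_1\cup\widehat{E}_1$, where $\widehat{E}_1$ is the transform of $\ph^{-1}(\pi(E_1))$. This set is disjoint from $B_{X'}$ by Lemma \ref{conic}. It is also disjoint from $E_2$, because the fibers of $\ph$ which meet $\alpha(E_1)$ are smooth. Since $E_1\cdot e_1<0\leq\widehat{E}_1\cdot e_1$, the divisors $E_1$ and $\widehat{E}_1$ are not numerically proportional. Hence they span $W(E_2)$, which contains $L_1$.

It now follows from \eqref{H} that, on $X'$, we have $M\cdot C=H\cdot C\geq 0$ for every curve $C\subseteq B_{X'}$. The transform of $M$ is non-negative on all other irreducible curves as well, because its stable base locus lies in $B_{X'}$. So $M$ is ample on $X$ and nef on $X'$, and this implies $X'=X$.

\medskip

By adjunction, the general fiber of $\psi\colon X\to Y$ is a Del Pezzo surface. By \eqref{pos}, $\psi_{|E_0}$ induces a finite surjective morphism $A_0\to Y$, with $A_0$ smooth. Lemma \ref{base} below gives the assertions on the singularities of $Y$, and $(ii)$ is proved.
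\end{proof}

The following lemma holds without the assumption on the finite cover; see the end of \cite[\S 4]{Cas14} and \cite[Lemma 3.10]{Cas08}. For the last part of the proof compare \cite[Prop.~1.4.1]{ABW}.

\begin{lemma}\label{base}
Let $\psi\colon X\to Y$ be an equidimensional, quasi-elementary contraction of fiber type of a Fano manifold. Assume that some smooth variety has a finite surjective morphism onto $Y$. Then $Y$ is factorial and canonical, and $\codim\Sing(Y)\geq 3$.
\end{lemma}
\begin{proof}
Let $T\subset Y$ be a prime divisor, and let $T_X$ be the closure in $X$ of the pull-back of $T_{|Y_{\rm reg}}$. It misses a general fiber, so it vanishes on $\ker\psi_*$. By the relative base point free theorem \cite[Th.~3.24]{KM}, $\ol_X(T_X)$ is the pull-back of a line bundle on $Y$. Its section descends to $Y$ and has divisor $T$. So $T$ is Cartier, and $Y$ is factorial.

A normal variety with a smooth finite cover has rational singularities \cite[Prop.~5.13]{KM}. As $K_Y$ is Cartier, they are canonical \cite[Cor.~5.24]{KM}.

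Canonical singularities are analytically quotient singularities outside a closed subset of codimension at least $3$ \cite[Prop.~9.3]{GKKP}. So let $\Omega/G\subset Y$ be an open subset, where $\Omega$ is a ball centered at $0$ and $G$ is a finite linear group acting freely in codimension one. We must show that $G$ is trivial.

Let $\widetilde{X}$ be the normalization of $X\times_Y\Omega$. Since $\psi$ is equidimensional, the cover $\widetilde{X}\to\psi^{-1}(\Omega/G)$ is \'etale in codimension one, hence \'etale by purity of the branch locus. So $\widetilde{X}$ is smooth and $G$ acts freely on it. The proper map $\widetilde{X}\to\Omega$ is equidimensional, hence flat, and its general fiber is Fano. Its fiber $\Phi$ over $0$ therefore has $\chi(\ol_{\Phi})=1$. But $G$ acts freely on the projective scheme $\Phi$, and $\chi(\ol)$ is multiplicative in finite \'etale covers \cite[Ex.~18.3.9]{Ful}. Hence $|G|=1$.
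\end{proof}

\end{document}
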